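\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,dsfont}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\PPP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathds{1}}

\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
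\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\newtheorem*{convention}{Conventions}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Chow--K\"unneth decompositions and homogeneous bundles]
{Chow--K\"unneth decompositions and zero loci of homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth zero locus, of the expected dimension, of a homogeneous vector bundle on a flag variety has a self-dual Chow--K\"unneth decomposition, and that hard Lefschetz holds for its Chow motive. The result is valid in any characteristic, and the bundle need not be ample. We deduce it from the motivic decomposition conjecture of Corti--Hanamura, which we establish for the universal family of zero loci. As an application, we decompose the Chow motives of Fano schemes of linear spaces on complex complete intersections of any multidegree.
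\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$. A {\em Chow--K\"unneth decomposition\/} of $X$ is a decomposition of its Chow motive
\[ h(X)=h^0(X)\oplus\cdots\oplus h^{2d}(X)\quad\text{in }\MM_{\rm rat} \]
such that the cohomology of $h^i(X)$ is $H^i(X)$. It is {\em self-dual\/} if the corresponding projectors satisfy ${}^t\pi^i=\pi^{2d-i}$. Murre has conjectured that a Chow--K\"unneth decomposition always exists \cite{Mur}. The {\em motivic Lefschetz conjecture\/} predicts in addition that an ample class $L$ induces isomorphisms
\[ L^{d-i}\colon\ h^i(X)\ \xrightarrow{\cong}\ h^{2d-i}(X)(d-i)\qquad (0\le i\le d)\ .\]
These two conjectures lift Grothendieck's standard conjectures of K\"unneth and Lefschetz type from homological to rational equivalence.

Chow--K\"unneth decompositions have been constructed for surfaces \cite{Mur0}, for abelian varieties \cite{DeMu}, \cite{Kun}, and for various varieties with small Chow groups \cite{Vial}; see \cite{MNP} for more examples. They also exist for complete intersections in projective space, for a simple reason: outside the middle degree, all cohomology comes from the ambient space.

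This paper is concerned with the zero loci
\[ X=Z(s)\ \subset\ G/P\ ,\qquad s\in H^0(G/P,E)\ ,\]
where $E$ is a homogeneous vector bundle on a flag variety. Examples are the Fano schemes of linear spaces on complete intersections, the hyperk\"ahler fourfolds of Beauville--Donagi and Debarre--Voisin, and many determinantal, Pfaffian, Fano and Calabi--Yau varieties. The bundle $E$ is usually not ample, and $X$ can have transcendental cohomology in many degrees. Certain families have been treated by means of their special geometry, notably the varieties of lines on cubics \cite{SV}, \cite{FLV2}. Our main result covers all cases at once:

\begin{nonumbering}[=Theorem \ref{main}]
Let $E$ be a homogeneous vector bundle on a flag variety $M$, over an algebraically closed field. Let $X\subset M$ be the zero scheme of a section of $E$, and assume $X$ is smooth of dimension $d=\dim M-\rank E$. Then $X$ has a self-dual Chow--K\"unneth decomposition, and any ample class $L$ on $M$ induces isomorphisms
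\[ L^{d-i}\colon\ h^i(X)\ \xrightarrow{\cong}\ h^{2d-i}(X)(d-i)\quad\text{in }\MM_{\rm rat}\qquad(0\le i\le d)\ .\]
\end{nonumbering}

The projectors are first constructed over the space of all sections, singular zero loci included. In this relative setting, the analogue of Murre's conjecture is the {\em motivic decomposition conjecture\/} of Corti--Hanamura \cite{CH}. We take it in the form used in \cite{MSY}: the decomposition of a direct image into its perverse cohomology sheaves should be induced by orthogonal projectors in the ring of relative Chow correspondences. Known cases include abelian schemes \cite{DeMu}, semismall resolutions \cite{dCM} and certain compactified Jacobian fibrations \cite{MSY}.

\begin{nonumbering}[=Theorem \ref{rel}]
Let $E$ be a globally generated homogeneous vector bundle on a flag variety $M$, and let $f\colon\XX\to H^0(M,E)$ be the universal zero locus. The motivic decomposition conjecture is true for $f$, and relative hard Lefschetz holds for the relative Chow motive of $f$.
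\end{nonumbering}

The proof follows the principle behind Voisin's spreading argument \cite{V0}, \cite{V1}: the fibre square of a linear family is much simpler than the square of a fibre. Stratifications of such fibre squares have also been used to prove Franchetta properties \cite{FLV}. Here the Bruhat decomposition shows that the Chow groups of the fibre square coincide with its homology. The ring of relative correspondences is then a convolution algebra as in \cite[Section 8.6]{CG}, and its semisimple quotient can be read off from the decomposition theorem. A related formalism is the motivic Springer theory of \cite{ES}, where the fibres are required to have Tate motives. In our situation the fibres typically do not, and only the fibre square is under control.

The method also identifies the summands. For Fano schemes, the answer is as follows:

\begin{nonumbering}[=Theorem \ref{fano}]
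Let $Y\subset\PP^n_\C$ be a complete intersection of hypersurfaces of degree at least $2$. Assume that for $0\le j\le r$, the Fano scheme $F_j(Y)$ of $j$-planes is smooth of the expected dimension $\delta_j$. There exist Chow motives $m_{-1}=\one, m_0,\ldots,m_r$, where $m_j$ has cohomology only in degree $\delta_j$, such that
\[ h(F_r(Y))\ \cong\ m_r\oplus\bigoplus_{j<r}\,\bigoplus_{u\in\ZZ} m_j(-u)^{\oplus a_{r,j,u}}\quad\text{in }\MM_{\rm rat}\ .\]
The motive $m_j$ is a summand of $h(F_j(Y))$, and the integers $a_{r,j,u}$ are given by an explicit recursion.
\end{nonumbering}

\begin{nonumberingc}[=Corollary \ref{lines}]
Let $Y\subset\PP^n_\C$ be a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$, $d_a\ge 2$, whose variety of lines $F$ is smooth of the expected dimension. Set $D=\sum d_a$. Then
\[ h(F)\ \cong\ m_1\oplus\bigoplus_{u=-1}^{n-D-1}h_{\rm prim}(Y)(-u)\oplus\bigoplus\one(\ast)\quad\text{in }\MM_{\rm rat}\ ,\]
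where $m_1$ has cohomology only in degree $\dim F$.
\end{nonumberingc}

For cubics a more precise formula is known \cite{FLV2}, reflecting the Galkin--Shinder relation \cite{GS}. The cohomology of $F_r(Y)$ in low degree was computed in \cite{DM}. To find the summands we use the Fourier transform, as was done for the cohomology of Fano schemes of intersections of two quadrics in \cite{CVX}.

We should be clear about the scope of these results. The conjectures of Murre and Corti--Hanamura remain open in general. Murre also predicts how the projectors act on Chow groups; for our varieties we obtain only one half of the predicted vanishing (Corollary \ref{van}).

\vskip0.4cm

\begin{convention}
We work with quasi-projective schemes over an algebraically closed field $k$. Chow groups have rational coefficients, and are written $A_i(Z)$ or $A^i(Z)$. We write $\MM_{\rm rat}$ for the contravariant category of Chow motives \cite{MNP}, so that $h(\PP^1)=\one\oplus\one(-1)$.

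Cohomology and sheaves have coefficients in $\Lambda$. Either $\Lambda=\bar{\QQ}_\ell$ with $\ell$ invertible in $k$ (\'etale topology, Tate twists being trivialized), or $k=\C$ and $\Lambda=\QQ$ (classical topology). A {\sl flag variety\/} is a quotient $G/P$ of a connected reductive group by a reduced parabolic subgroup. A {\sl homogeneous bundle\/} is a $G$-equivariant vector bundle; it is not assumed to be completely reducible.
\end{convention}

\section{Preliminaries}

\subsection{Relative correspondences}\label{ss:corr}

Let $f\colon\XX\to B$ and $g\colon\YY\to B$ be projective morphisms, with $\XX$, $\YY$ and $B$ smooth and connected. Following \cite[Section 2]{CH}, we set
\[ \Corr^i_B(\XX,\YY):=A_{\dim\YY-i}(\XX\times_B\YY)\ .\]
These groups have an associative composition, defined by refined intersection. Adding Tate twists and images of projectors gives the category of Chow motives over $B$. We write $h(\XX/B)$ for the motive of $f$, so that $\Corr^i_B(\XX,\YY)=\Hom\bigl(h(\XX/B),h(\YY/B)(i)\bigr)$.

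We will use the following standard facts.

\smallskip\noindent
(a) Proper base change and duality give isomorphisms
\begin{equation}\label{bm}
H^{BM}_{2\dim\YY-m}(\XX\times_B\YY)\ \cong\ \Hom\bigl(Rf_\ast\Lambda,\,Rg_\ast\Lambda[m]\bigr)\qquad(m\in\ZZ)\ .
\end{equation}
Combined with the cycle class map, they define the {\em realization\/}
\[ \Corr^i_B(\XX,\YY)\ \to\ \Hom\bigl(Rf_\ast\Lambda,\,Rg_\ast\Lambda[2i]\bigr)\ ,\]
which respects composition (\cite[Section 2]{CH}, \cite[Section 8.6]{CG}; see \cite{Jin} for an arbitrary perfect base field).

\smallskip\noindent
(b) Transposition $a\mapsto{}^ta$ is an anti-involution of the graded algebra $\Corr^\ast_B(\XX,\XX)$, preserving degrees. A divisor class $L$ on $\XX$ defines an element $\Delta_\ast(L)\in\Corr^1_B(\XX,\XX)$, which we again denote by $L$. Its $j$-th power is $\Delta_\ast(L^j)$.

\smallskip\noindent
(c) Assume $f$ and $g$ are smooth over a neighbourhood of $b\in B$. Restriction to the fibre over $b$ respects composition and transposition. The restriction of a correspondence acts on cohomology as the stalk at $b$ of its realization.

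\subsection{The decomposition theorem}

\begin{theorem}[Beilinson--Bernstein--Deligne--Gabber {\cite[Sections 5.3, 5.4, 6.1, 6.2]{BBD}}]\label{bbd}
Let $f\colon\XX\to B$ be a projective morphism with $\XX$ smooth and connected. Set
\[ K:=Rf_\ast\Lambda[\dim\XX]\ ,\qquad \PPP^j:={}^p\mathcal H^j(K)\ .\]
Then $K\cong\bigoplus_j\PPP^j[-j]$, and each perverse sheaf $\PPP^j$ is semisimple. An $f$-ample class $L$ induces isomorphisms $L^j\colon\PPP^{-j}\to\PPP^j$ for all $j\ge0$.
\end{theorem}

\subsection{Schemes with trivial Chow groups}

\begin{definition}
A scheme $Z$ (possibly singular or non-proper) has {\em trivial Chow groups\/} if the cycle class map
\[ A_\ast(Z)\otimes_\QQ\Lambda\ \to\ H^{BM}_\ast(Z) \]
is bijective. In particular, $A_\ast(Z)$ is then finite-dimensional and $Z$ has no homology in odd degree.
\end{definition}

\begin{lemma}\label{triv}
{\rm(i)} A vector bundle over an affine space has trivial Chow groups.

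\noindent
{\rm(ii)} Let $Z^\prime\subset Z$ be closed, with complement $U$. If $Z^\prime$ and $U$ have trivial Chow groups, then so has $Z$.
\end{lemma}

\begin{proof}
Point (i) is homotopy invariance. In (ii), the odd homology of $Z^\prime$ and $U$ vanishes. Hence so does that of $Z$, and there is a commutative diagram with exact rows
\[ \begin{array}{ccccccccc}
 && A_i(Z^\prime)_\Lambda&\to& A_i(Z)_\Lambda&\to& A_i(U)_\Lambda&\to&0\\
 &&\downarrow&&\downarrow&&\downarrow&&\\
 0&\to& H^{BM}_{2i}(Z^\prime)&\to& H^{BM}_{2i}(Z)&\to& H^{BM}_{2i}(U)&\to&0\ .
\end{array}\]
The outer vertical arrows are bijective, and therefore the middle one is too.
\end{proof}

\subsection{A lifting result}

\begin{proposition}\label{lift}
Let $f\colon\XX\to B$ be a projective morphism of smooth connected varieties, and assume $\XX\times_B\XX$ has trivial Chow groups. There exist mutually orthogonal projectors $\Pi_j\in\Corr^0_B(\XX,\XX)$, $j\in\ZZ$, almost all zero and with sum $\Delta_\XX$, such that:

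\noindent
{\rm(i)} $\Pi_j$ acts as the identity on $\PPP^j$ and as zero on $\PPP^{j^\prime}$ for $j^\prime\neq j$, so that its image in $K$ is isomorphic to $\PPP^j[-j]$;

\noindent
{\rm(ii)} ${}^t\Pi_j=\Pi_{-j}$;

\noindent
{\rm(iii)} for every $f$-ample class $L$ and every $j\ge0$, the morphism
\[ \Pi_j\circ L^j\circ\Pi_{-j}\colon\ (\XX/B,\Pi_{-j})\ \to\ (\XX/B,\Pi_j)(j) \]
is an isomorphism of Chow motives over $B$.
\end{proposition}

\begin{proof}
Let $R:=\Corr^\ast_B(\XX,\XX)$. This is a finite-dimensional graded $\QQ$-algebra. The hypothesis and \eqref{bm} give
\[ R\otimes\Lambda\ =\ \bigoplus_{m\in\ZZ}\Hom(K,K[m])\ ,\]
where the terms with $m$ odd vanish and $R^i$ corresponds to $m=2i$.

\smallskip\noindent
{\em Step 1: the semisimple quotient.} Let $\PPP:=\bigoplus_j\PPP^j$. Taking perverse cohomology defines an algebra homomorphism
\[ \sigma\colon\ R\otimes\Lambda\ \to\ \End(\PPP)\ ,\]
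whose kernel is a graded ideal. A choice of splitting in Theorem \ref{bbd} identifies $R\otimes\Lambda$ with the algebra $\bigoplus_{e\ge0}\Hom(\PPP,\PPP[e])$, and $\sigma$ with the projection to the term $e=0$. Thus $\sigma$ is surjective. Its kernel is nilpotent, as only finitely many terms are non-zero. Since $\End(\PPP)$ is semisimple, we find
\[ \ker\sigma=\rad(R\otimes\Lambda)=\rad(R)\otimes\Lambda\ ,\]
the second equality holding because $\QQ$ has characteristic zero. So $\bar R:=R/\rad(R)$ is a graded semisimple $\QQ$-algebra, and $\bar R\otimes\Lambda=\End(\PPP)$. Transposition descends to $\bar R$.

\smallskip\noindent
{\em Step 2: the degree operator is rational.} Let $\eta\in\End(\PPP)$ act as multiplication by $j$ on $\PPP^j$. Let $\tr$ denote the trace of the left regular representation. We claim that $\eta$ is the only element of $\bar R\otimes\Lambda$ satisfying
\begin{equation}\label{eta}
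\begin{split}
\eta a-a\eta&=2i\,a\quad\text{for all }i\text{ and all }a\in\bar R^i\ ,\\
\tr(\eta z)&=0\qquad\text{for all }z\text{ in the centre of }\bar R\ .
\end{split}
\end{equation}
The first equation holds because $a$ maps $\PPP^j$ to $\PPP^{j+2i}$. For the second, write $\PPP^j=\bigoplus_S S\otimes N^j_S$, where $S$ runs over the isomorphism classes of simple summands and the $N^j_S$ are $\Lambda$-vector spaces. With $N_S:=\bigoplus_jN^j_S$, we have
\[ \End(\PPP)=\prod_S\End(S)\otimes\End(N_S)\ .\]
The factor $S$ contributes to $\tr(\eta z)$ a multiple of $\sum_j j\dim N^j_S$. This sum is zero, because $\PPP^{-j}\cong\PPP^j$.

The difference of two solutions of \eqref{eta} is central, and is orthogonal to the centre for the trace form. The trace form is non-degenerate on the centre of a semisimple algebra in characteristic zero, and so the difference vanishes. This proves the claim.

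Now \eqref{eta} is a system of linear equations defined over $\QQ$, with a unique solution over $\Lambda$. It follows that $\eta\in\bar R^0$. Left and right regular traces agree on a semisimple algebra, so $\tr$ is invariant under transposition. Hence $-{}^t\eta$ is another solution of \eqref{eta}, and ${}^t\eta=-\eta$.

\smallskip\noindent
{\em Step 3: the projectors.} Choose a lift $H\in R^0$ of $\eta$. Replacing $H$ by $\frac12(H-{}^tH)$, we may assume ${}^tH=-H$. For $N$ large, $\prod_{|j|\le N}(H-j)$ lies in $\rad(R)$ and so is nilpotent. By the Chinese remainder theorem, there are unique orthogonal idempotents $\Pi_j\in\QQ[H]$ with sum $1$ such that $(H-j)\Pi_j$ is nilpotent. Their images in $\bar R$ are the eigenprojectors of $\eta$, which is (i). The element $(H+j)\,{}^t\Pi_j$ is nilpotent, so uniqueness gives (ii).

\smallskip\noindent
{\em Step 4: hard Lefschetz.} Set $\lambda:=\Pi_jL^j\Pi_{-j}\in R^j$, and denote images in $\bar R$ by a bar. Consider the linear equations
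\[ \bar\theta\,\bar\lambda=\bar\Pi_{-j}\ ,\qquad\bar\lambda\,\bar\theta=\bar\Pi_j \]
in the unknown $\bar\theta\in\bar\Pi_{-j}\bar R^{-j}\bar\Pi_j$. By Theorem \ref{bbd} they have a solution over $\Lambda$, and hence they have one over $\QQ$. Lift it to $\theta\in\Pi_{-j}R^{-j}\Pi_j$. Then $\theta\lambda-\Pi_{-j}$ and $\lambda\theta-\Pi_j$ lie in $\rad(R)$. Consequently $\theta\lambda$ is invertible in $\Pi_{-j}R^0\Pi_{-j}$, and $\lambda\theta$ is invertible in $\Pi_jR^0\Pi_j$. The morphism $\lambda$ thus has both a left and a right inverse, proving (iii).
\end{proof}

\section{Zero loci of homogeneous bundles}

\subsection{Set-up}

\begin{notation}\label{not}
Let $M=G/P$ be a flag variety, and $W$ a finite-dimensional representation of $G$. Let $E$ be a homogeneous bundle on $M$ with an equivariant surjection $W\otimes\OO_M\to E$. We regard $W$ as an affine space, and define the {\em universal zero locus\/}
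\[ \XX:=\bigl\{(x,s)\in M\times W\ \big\vert\ s(x)=0\ \text{in}\ E_x\bigr\}\ .\]
This is a vector bundle over $M$. In particular, $\XX$ is smooth and connected, of dimension
\[ \dim\XX=\dim W+d\ ,\qquad d:=\dim M-\rank E\ .\]
The projection $f\colon\XX\to W$ is projective, and its fibre over $s$ is the zero scheme $X_s$ of $s$.
\end{notation}

\subsection{The fibre square}

For the application to Fano schemes, we need to allow two different families over the same base.

\begin{proposition}\label{square}
Let $(M,E)$ and $(M^\prime,E^\prime)$ be as in Notation \ref{not}, for the same group $G$ and the same representation $W$. Let $\XX$ and $\XX^\prime$ be the universal zero loci. Then $\XX\times_W\XX^\prime$ has trivial Chow groups.
\end{proposition}

\begin{proof}
The fibre of the projection
\[ p\colon\ \XX\times_W\XX^\prime\ \to\ M\times M^\prime \]
over $(x,y)$ is the kernel of the linear map $W\to E_x\oplus E^\prime_y$. By equivariance, the rank of this map is constant on each orbit of the diagonal action of $G$. So $p$ is a vector bundle over any reduced subscheme contained in one orbit. By Lemma \ref{triv}, it is enough to filter $M\times M^\prime$ by closed subsets whose successive differences are affine spaces, each contained in one orbit.

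Write $M=G/P$ and $M^\prime=G/P^\prime$, where $P$ and $P^\prime$ contain the same Borel subgroup $B_0$. The $B_0$-orbits (Schubert cells) $C_w\subset M$ and $C^\prime_v\subset M^\prime$ are affine spaces, and are the successive differences of closed filtrations. For each $w$ there are an element $\dot w\in G$ and a unipotent subgroup $U_w\subset B_0$ such that $u\mapsto u\dot wP$ is an isomorphism $U_w\to C_w$. Hence there is an isomorphism
\[ U_w\times M^\prime\ \xrightarrow{\cong}\ C_w\times M^\prime\ ,\qquad(u,y)\mapsto(u\dot wP,\,u\dot wy)\ .\]
Let $C_{w,v}$ be the image of $U_w\times C^\prime_v$. Ordered first by $w$ and then by $v$, the affine spaces $C_{w,v}$ are the successive differences of a closed filtration of $M\times M^\prime$. Each point of $C_{w,v}$ is a $G$-translate of a point of $\{eP\}\times C^\prime_v$. The latter set is a single $B_0$-orbit, since $B_0$ fixes $eP$. Thus $C_{w,v}$ lies in a single $G$-orbit.
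\end{proof}

\subsection{The relative motive}

\begin{theorem}\label{rel}
Let $f\colon\XX\to W$ be as in Notation \ref{not}. There is a self-dual decomposition of Chow motives over $W$
\[ h(\XX/W)=\bigoplus_{j\in\ZZ}\,(\XX/W,\Pi_j)\ ,\]
whose realization is a decomposition $Rf_\ast\Lambda[\dim\XX]\cong\bigoplus_j\PPP^j[-j]$. Any ample class $L$ on $M$ induces isomorphisms
\[ L^j\colon\ (\XX/W,\Pi_{-j})\ \xrightarrow{\cong}\ (\XX/W,\Pi_j)(j)\qquad(j\ge0)\ .\]
If $k=\C$, then every direct sum decomposition of $Rf_\ast\QQ$ (for instance, one into shifted simple intersection complexes) is the realization of a unique decomposition of $h(\XX/W)$.
\end{theorem}

\begin{proof}
Proposition \ref{square} shows that Proposition \ref{lift} applies to $f$. For the last assertion, the realization $\Corr^0_W(\XX,\XX)\to\End(Rf_\ast\QQ)$ is a ring isomorphism, by Proposition \ref{square} and \eqref{bm}.
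\end{proof}

\begin{remark}
Suppose a summand of $h(\XX/W)$ has realization supported on a proper closed subset of $W$. One expects the summand itself to vanish outside that subset. We neither prove nor use this.
\end{remark}

\subsection{The motive of a zero locus}

\begin{theorem}\label{main}
Let $E$ be a homogeneous vector bundle on a flag variety $M$. Let $X\subset M$ be the zero scheme of a section $s\in H^0(M,E)$, and assume $X$ is non-empty and smooth of dimension $d=\dim M-\rank E$. Then $X$ has a self-dual Chow--K\"unneth decomposition $h(X)=\bigoplus_{i=0}^{2d}h^i(X)$, and any ample class $L$ on $M$ induces isomorphisms
\[ \pi^{2d-i}\circ L^{d-i}\circ\pi^i\colon\ h^i(X)\ \xrightarrow{\cong}\ h^{2d-i}(X)(d-i)\quad\text{in }\MM_{\rm rat}\qquad(0\le i\le d)\ .\]
\end{theorem}

\begin{proof}
Let $W:=H^0(M,E)$. The evaluation map $W\otimes\OO_M\to E$ is equivariant, so its image is a subbundle $E_0\subset E$. As $s$ is a section of $E_0$, we have $\dim X\ge\dim M-\rank E_0$. This forces $E_0=E$, and we are in the situation of Notation \ref{not}.

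The varieties $\XX$ and $W$ are smooth, and the fibre $X$ is smooth of dimension $\dim\XX-\dim W$. Hence the differential of $f$ is surjective along $X$. Since $f$ is proper, it is smooth over an open neighbourhood $U$ of $s$. The sheaves $R^if_\ast\Lambda$ are local systems on $U$, and so
\[ \PPP^j\vert_U=\bigl(R^{d+j}f_\ast\Lambda\bigr)\vert_U\,[\dim W]\ .\]

Take the projectors of Theorem \ref{rel}, and define
\[ \pi^i:=\Pi_{i-d}\vert_{X\times X}\ \in\ A^d(X\times X)\qquad(i\in\ZZ)\ .\]
By subsection \ref{ss:corr}(c), these are orthogonal projectors with sum $\Delta_X$, they satisfy ${}^t\pi^i=\pi^{2d-i}$, and $\pi^i$ acts on $H^\ast(X)$ as the projection onto $H^i(X)$. The isomorphisms of Theorem \ref{rel} restrict to isomorphisms
\begin{equation}\label{hl}
\pi^{d+j}\circ L^j\circ\pi^{d-j}\colon\ (X,\pi^{d-j})\ \xrightarrow{\cong}\ (X,\pi^{d+j})(j)\qquad(j\ge0)\ .
\end{equation}

It remains to see that $\pi^i$ is zero modulo rational equivalence when $i<0$ or $i>2d$. For $j>d$ we have $L^j=0$ in $A^j(X)$, so the isomorphism \eqref{hl} is the zero map. Its source and target must then be zero.
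\end{proof}

\begin{remark}
No generality assumption on $s$ is needed. The projectors $\Pi_j$ depend on the choice of $H$, but two complete systems of orthogonal idempotents in $R^0$ that agree modulo a nilpotent ideal are conjugate. Thus the motives $h^i(X)$ do not depend on this choice, up to isomorphism.
\end{remark}

\section{Applications}

\subsection{Action on Chow groups}

Murre's conjecture (B) states that $\pi^i$ acts as zero on $A^j(X)$ if $i<j$ or $i>2j$ \cite{Mur}. The first of these two assertions follows from Theorem \ref{main}:

\begin{corollary}\label{van}
Let $X$ be as in Theorem \ref{main}. For $i\le d$, the motive $h^i(X)$ is a direct summand of the motive of a smooth $i$-dimensional linear section of $X$. In particular,
\[ (\pi^i)_\ast A^j(X)=0\quad\text{for all }i<j\ .\]
\end{corollary}

\begin{proof}
Take $L$ very ample, and let $\iota\colon S\hookrightarrow X$ be a smooth transverse intersection of $d-i$ members of $\vert L\vert$. Then $L^{d-i}=\iota_\ast\circ\iota^\ast$ as correspondences. The isomorphism of Theorem \ref{main} thus factors through $h(S)$, and $\iota^\ast\circ\pi^i$ is split injective. Now $A^j(S)=0$ for $j>i$. If $i>d$, then already $A^j(X)=0$ for $j>i$.
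\end{proof}

\begin{remark}
Passing to cohomology, Theorem \ref{main} gives the standard conjectures of K\"unneth and Lefschetz type for $X$, in any characteristic.
\end{remark}

\subsection{Fano schemes}\label{ss:fano}

From now on, $k=\C$ and $\Lambda=\QQ$. Fix a vector space $V$ of dimension $n+1$ and integers $d_1,\ldots,d_c\ge2$, with $c\ge 1$. For $-1\le j\le n$, we apply Notation \ref{not} to $G=GL(V)$ and
\[ W=\bigoplus_{a=1}^c\sym^{d_a}V^\vee\ ,\qquad M_j=\Gr(j+1,V)\ ,\qquad E_j=\bigoplus_{a=1}^c\sym^{d_a}\mathcal S^\vee\ ,\]
where $\mathcal S$ is the tautological subbundle. We obtain families $f_j\colon\XX_j\to W$, with $\XX_{-1}=W$. If $s\in W$ defines $Y\subset\PP^n$, the fibre of $f_j$ over $s$ is the Fano scheme $F_j(Y)$. In particular $F_0(Y)=Y$, and $F_{-1}(Y)$ is a point. We set
\[ e_j:=\rank E_j\ ,\qquad\delta_j:=(j+1)(n-j)-e_j\ ,\qquad t_j:=(j+1)(n-j)+e_j\ .\]

Theorem \ref{main} applies to $F_j(Y)$ whenever it is smooth of dimension $\delta_j$. The next result describes how these motives are related for different $j$.

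\begin{theorem}\label{fano}
Assume that $F_j(Y)$ is smooth of dimension $\delta_j$ for $0\le j\le r_0$. There exist Chow motives $m_{-1}=\one,m_0,\ldots,m_{r_0}$, where $m_j$ has cohomology only in degree $\delta_j$, such that for all $r\le r_0$
\[ h(F_r(Y))\ \cong\ m_r\oplus\bigoplus_{j=-1}^{r-1}\,\bigoplus_{u\in\ZZ}m_j(-u)^{\oplus a_{r,j,u}}\quad\text{in }\MM_{\rm rat}\ .\]
The Laurent polynomials $a_{r,j}(q):=\sum_ua_{r,j,u}\,q^u$ are determined, together with auxiliary polynomials $b_{r,j}(q)$, by the identities
\begin{equation}\label{rec}
\genfrac{[}{]}{0pt}{}{n-j}{r-j}_q=\sum_{i=j}^rq^{e_r-e_i}\,a_{r,i}(q)\,b_{i,j}(q)\qquad(-1\le j\le r)
\end{equation}
and the conditions
\begin{equation}\label{cond}
a_{j,j}=b_{j,j}=1\ ,\qquad a_{r,j}(q)=q^{\delta_r-\delta_j}a_{r,j}(q^{-1})\ ,\qquad\deg b_{r,j}<\tfrac12(t_r-t_j)\ \text{ for }j<r\ .
\end{equation}
Here the left-hand side of \eqref{rec} is the Gaussian binomial coefficient.
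\end{theorem}

\begin{proof}
{\em Step 1: the dual family.} Let $T_r\subset M_r\times W^\vee$ be the annihilator of the subbundle $\XX_r\subset M_r\times W$. Explicitly,
\[ T_r=\Bigl\{(S,w)\ \Big\vert\ w\in\bigoplus_a\sym^{d_a}S\Bigr\}\ ,\qquad\dim T_r=t_r\ .\]
Let $g_r\colon T_r\to W^\vee$ be the projection. For $w\in W^\vee$, let $S(w)\subset V$ be the image of the contraction map $\bigoplus_a\sym^{d_a-1}V^\vee\to V$. Then $(S,w)\in T_r$ if and only if $S\supset S(w)$.

Let $\Sigma_j\subset W^\vee$ be the locus where $\dim S(w)=j+1$. It is non-empty, because $d_1\ge2$. The map $w\mapsto(S(w),w)$ identifies $\Sigma_j$ with an open subset of $T_j$, so $\Sigma_j$ is smooth and connected of dimension $t_j$. The image of $g_r$ is $\bar\Sigma_r=\bigcup_{j\le r}\Sigma_j$. Over $\Sigma_j$, the map $g_r$ is the Grassmann bundle with fibre $\Gr(r-j,V/S(w))$.

It follows that the cohomology sheaves of $R(g_r)_\ast\QQ$ are constant on each $\Sigma_j$. The same is then true for its direct summands. Theorem \ref{bbd} therefore takes the form
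\begin{equation}\label{dual}
R(g_r)_\ast\QQ[t_r]\ \cong\ \IC(\bar\Sigma_r)\oplus\bigoplus_{j<r}\,\bigoplus_{v\in\ZZ}\IC(\bar\Sigma_j)[-v]^{\oplus\mu_{r,j,v}}\ ,\qquad\mu_{r,j,v}=\mu_{r,j,-v}\ .
\end{equation}

\smallskip\noindent
{\em Step 2: Fourier transform.} We recall three properties of the Fourier--Sato transform (\cite{Br}, \cite[Sections 3.7 and 10.3]{KS}). Suitably shifted, it is an equivalence between monodromic constructible complexes on a complex vector bundle and on its dual, and it preserves perverse sheaves. It exchanges the constant perverse sheaves on a subbundle and on its annihilator. It commutes with proper direct image in the base.

Applying this to $M_r\to\text{point}$, we see that the transform of the left-hand side of \eqref{dual} is $R(f_r)_\ast\QQ[\dim\XX_r]$. Let $\mathcal Q_j$ be the transform of $\IC(\bar\Sigma_j)$; this is a non-zero perverse sheaf on $W$. Set $\mathcal N_j:=\mathcal Q_j[-\dim\XX_j]$. As $\dim\XX_r-\dim\XX_j=\delta_r-\delta_j$, we get
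\begin{equation}\label{sheaf}
R(f_r)_\ast\QQ\ \cong\ \mathcal N_r\oplus\bigoplus_{j<r}\,\bigoplus_{v}\mathcal N_j[-v-\delta_r+\delta_j]^{\oplus\mu_{r,j,v}}\ .
\end{equation}

\smallskip\noindent
{\em Step 3: lifting to motives.} By Proposition \ref{square} and \eqref{bm}, the group
\[ \Hom\bigl(R(f_j)_\ast\QQ,\,R(f_r)_\ast\QQ[m]\bigr) \]
vanishes for $m$ odd, and equals $\Corr^{m/2}_W(\XX_j,\XX_r)$ for $m$ even. Since $\mathcal N_j$ is a non-zero summand of $R(f_j)_\ast\QQ$, the first statement shows that $\mu_{r,j,v}=0$ unless $v+\delta_r-\delta_j$ is even. We define
\[ a_{r,j,u}:=\mu_{r,j,\,2u-\delta_r+\delta_j}\ .\]
The second statement says that the realization is fully faithful on direct sums of Tate twists of summands of the $h(\XX_j/W)$. Hence $\mathcal N_j$ is the realization of a summand $\mathfrak m_j$ of $h(\XX_j/W)$, and \eqref{sheaf} is the realization of an isomorphism
\[ h(\XX_r/W)\ \cong\ \mathfrak m_r\oplus\bigoplus_{j<r}\,\bigoplus_u\mathfrak m_j(-u)^{\oplus a_{r,j,u}}\ .\]

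The morphisms $f_j$, $j\le r_0$, are smooth over a neighbourhood $U$ of $s$. Let $m_j$ be the restriction of $\mathfrak m_j$ to the fibre over $s$. Restricting the last isomorphism gives the required decomposition. On $U$, the perverse sheaf $\mathcal Q_j$ has locally constant cohomology sheaves, so it is a local system placed in degree $-\dim W$. Thus $\mathcal N_j\vert_U$, and with it the cohomology of $m_j$, is concentrated in degree $\delta_j$.

\smallskip\noindent
{\em Step 4: the multiplicities.} The stalk of $\IC(\bar\Sigma_r)[-t_r]$ at a point of $\Sigma_j$ is a summand of the cohomology of a Grassmannian, so it lives in even degrees. Let $b_{r,j}(q)$ be its Poincar\'e polynomial, with $q$ in degree $2$. Shifting \eqref{dual} by $-t_r$ and taking stalks on $\Sigma_j$ gives \eqref{rec}, because
\[ (2u-\delta_r+\delta_i)+(t_r-t_i)=2(u+e_r-e_i)\ .\]
The conditions \eqref{cond} express the symmetry of the $\mu_{r,j,v}$ and the support condition for intersection complexes.

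For uniqueness we use induction on $r-j$. The terms of \eqref{rec} with $j<i<r$ are already known, so the sum $b_{r,j}+q^{e_r-e_j}a_{r,j}$ is known. Its second term is symmetric about the degree $\frac12(t_r-t_j)$, while its first term only involves smaller degrees. This determines both terms.
\end{proof}

For $(r,j)=(0,-1)$, the recursion gives $a_{0,-1}=1+q+\cdots+q^{n-c}$. That is,
\[ h(Y)\cong m_0\oplus\bigoplus_{u=0}^{\dim Y}\one(-u)\ .\]
We write $h_{\rm prim}(Y):=m_0$; this is the primitive motive of $Y$.

\begin{corollary}\label{lines}
Let $Y\subset\PP^n$ be a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$, $d_a\ge2$, and set $D:=\sum_ad_a$. Assume that $F=F_1(Y)$ is smooth of dimension $2n-2-D-c$. Then
\[ h(F)\ \cong\ m_1\oplus\bigoplus_{u=-1}^{n-D-1}h_{\rm prim}(Y)(-u)\oplus\bigoplus\one(\ast)\quad\text{in }\MM_{\rm rat}\ ,\]
where $m_1$ has cohomology only in degree $\dim F$. (The middle sum is empty if $n<D$.)
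\end{corollary}

\begin{proof}
We have $e_1-e_0=D$ and $t_1-t_0=n-2+D$. For $(r,j)=(1,0)$, the identity \eqref{rec} reads
\[ 1+q+\cdots+q^{n-1}=b_{1,0}+q^Da_{1,0}\ .\]
If $n<D$, the solution satisfying \eqref{cond} has $a_{1,0}=0$. If $n\ge D$, it is
\[ b_{1,0}=1+\cdots+q^{D-2}\ ,\qquad q^Da_{1,0}=q^{D-1}+\cdots+q^{n-1}\ .\qedhere\]
\end{proof}

\begin{remark}
For a cubic fourfold one has $n=5$ and $D=3$. The corollary gives three copies of $h_{\rm prim}(Y)$, in degrees $2$, $4$ and $6$, in agreement with \cite{FLV2}. For cubics, the remaining summand $m_1$ can be expressed through the symmetric square of $h_{\rm prim}(Y)$. We make no such claim for other degrees.
\end{remark}

\subsection{Determinantal and Pfaffian loci}

We first record that the Chow--K\"unneth decomposition can be refined according to monodromy.

\begin{corollary}\label{mono}
In the situation of Notation \ref{not}, let $U\subset W$ be a dense Zariski open subset over which $f$ is smooth. Let $\VV$ be a direct summand of the local system $R^if_\ast\QQ\vert_U$. For every $s\in U$, there is a direct summand of $h^i(X_s)$ with cohomology $\VV_s$.
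\end{corollary}

\begin{proof}
The perverse sheaf $\PPP^{i-d}$ is semisimple, so the intermediate extension of $\VV[\dim W]$ is a direct summand of it. By Theorem \ref{rel}, it corresponds to a summand of $(\XX/W,\Pi_{i-d})$. We restrict this summand to the fibre over $s$.
\end{proof}

Let $N$ be a globally generated homogeneous line bundle on a flag variety $M_0$. Let $\Phi$ be the space of all $b\times a$ matrices, or of symmetric $a\times a$ matrices, or of skew-symmetric $a\times a$ matrices. Fix an integer $r\ge 0$ smaller than the generic rank, and even in the skew-symmetric case. An element $\phi\in W:=H^0(M_0,N)\otimes\Phi$ has a degeneracy scheme
\[ D_r(\phi):=\bigl\{x\in M_0\ \big\vert\ \rank\phi(x)\le r\bigr\}\ ,\]
defined by minors, or by Pfaffians in the skew-symmetric case. In the three cases, the expected codimension is $(a-r)(b-r)$, $\binom{a-r+1}{2}$ and $\binom{a-r}{2}$ respectively.

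\begin{corollary}\label{det}
{\rm(i)} Assume $D_r(\phi)$ is smooth of the expected codimension, and $\phi$ has rank exactly $r$ along it. Then $D_r(\phi)$ has a self-dual Chow--K\"unneth decomposition, and the motivic Lefschetz conjecture holds for ample classes coming from $M_0$.

\noindent
{\rm(ii)} Let $\phi$ be general, so that $D_r(\phi)$ may be singular. For each $i$, the intersection cohomology $IH^i(D_r(\phi),\QQ)$ is the cohomology of a direct summand of the Chow motive of a resolution of $D_r(\phi)$.
\end{corollary}

\begin{proof}
On $\Gr(a-r,a)$, consider the subbundle of $\Phi\otimes\OO$ whose fibre at $S$ consists of the matrices with kernel containing $S$. Let $Q$ be the quotient bundle. We apply Notation \ref{not} to
\[ M:=M_0\times\Gr(a-r,a)\ ,\qquad E:=N\boxtimes Q\ .\]
The zero scheme of $\phi$ is $X_\phi=\{(x,S)\mid S\subset\ker\phi(x)\}$. In each of the three cases, $\rank Q-r(a-r)$ equals the expected codimension of $D_r(\phi)$.

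Under the hypotheses of (i), the kernel of $\phi$ is a subbundle of rank $a-r$ on $D_r(\phi)$. So $X_\phi\to D_r(\phi)$ is an isomorphism, and Theorem \ref{main} applies.

For (ii), let $\DD\subset M_0\times W$ be the universal degeneracy locus. The morphism $\XX\to\DD$ is projective and birational. By Theorem \ref{bbd}, $\IC(\DD)$ is a direct summand of the direct image of $\QQ_\XX[\dim\XX]$. Choose a dense open $U\subset W$ over which $f$ is smooth, each $X_\phi\to D_r(\phi)$ is a resolution, and $\DD\to W$ is a stratified topological fibre bundle. The groups $IH^i(D_r(\phi),\QQ)$, $\phi\in U$, then form a local system which is a direct summand of $R^if_\ast\QQ\vert_U$. Corollary \ref{mono} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{Br} J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986), 3--134.

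\bibitem{dCM} M. de Cataldo and L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004), 151--170.

\bibitem{CVX} T.-H. Chen, K. Vilonen and T. Xue, On the cohomology of Fano varieties and the Springer correspondence, Adv. Math. 318 (2017), 515--533.

\bibitem{CG} N. Chriss and V. Ginzburg, Representation theory and complex geometry, Birkh\"auser, Boston, 1997.

\bibitem{CH} A. Corti and M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000), 459--522.

\bibitem{DM} O. Debarre and L. Manivel, Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete, Math. Ann. 312 (1998), 549--574.

\bibitem{DeMu} C. Deninger and J. Murre, Motivic decomposition of abelian schemes and the Fourier transform, J. Reine Angew. Math. 422 (1991), 201--219.

\bibitem{ES} J. Eberhardt and C. Stroppel, Motivic Springer theory, Indag. Math. 33 (2022), 190--217.

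\bibitem{FLV} L. Fu, R. Laterveer and Ch. Vial, The generalized Franchetta conjecture for some hyper-K\"ahler varieties (with an appendix joint with M. Shen), J. Math. Pures Appl. 130 (2019), 1--35.

\bibitem{FLV2} L. Fu, R. Laterveer and Ch. Vial, The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II, J. \'Ec. polytech. Math. 8 (2021), 1065--1097.

\bibitem{GS} S. Galkin and E. Shinder, The Fano variety of lines and rationality problem for a cubic hypersurface, arXiv:1405.5154.

\bibitem{Jin} F. Jin, Borel--Moore motivic homology and weight structure on mixed motives, Math. Z. 283 (2016), 1149--1183.

\bibitem{KS} M. Kashiwara and P. Schapira, Sheaves on manifolds, Grundlehren Math. Wiss. 292, Springer, Berlin, 1990.

\bibitem{Kun} K. K\"unnemann, A Lefschetz decomposition for Chow motives of abelian schemes, Invent. Math. 113 (1993), 85--102.

\bibitem{MSY} D. Maulik, J. Shen and Q. Yin, Perverse filtrations and Fourier transforms, Acta Math. 234 (2025), 1--69.

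\bibitem{Mur0} J. Murre, On the motive of an algebraic surface, J. Reine Angew. Math. 409 (1990), 190--204.

\bibitem{Mur} J. Murre, On a conjectural filtration on the Chow groups of an algebraic variety, I and II, Indag. Math. 4 (1993), 177--201.

\bibitem{MNP} J. Murre, J. Nagel and C. Peters, Lectures on the theory of pure motives, University Lecture Series 61, Amer. Math. Soc., Providence, 2013.

\bibitem{SV} M. Shen and Ch. Vial, The Fourier transform for certain hyperK\"ahler fourfolds, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

\bibitem{Vial} Ch. Vial, Niveau and coniveau filtrations on cohomology groups and Chow groups, Proc. Lond. Math. Soc. 106 (2013), 410--444.

\bibitem{V0} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\bibitem{V1} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, II, J. Math. Sci. Univ. Tokyo 22 (2015), 491--517.

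\end{thebibliography}

\end{document}
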